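# Admissibility of Least Squares without Convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether least squares remains admissible up to a universal constant when the parameter space is not convex. For convex sets this property was proved by Chatterjee (2014). We show that it fails in general: on a union of $M$ balls, another estimator can be better at every point by a factor of order $\sqrt{\log M/\log\log M}$. The failure disappears if the competitor receives slightly noisier data. For every closed set and every nonnegative penalty, no estimator whose noise level is larger by a factor $1/s>1$ improves uniformly on least squares by more than $2/(1-s)$. This bound is sharp within a factor of four. For convex sets the same argument raises the known admissibility constant from about $6\times10^{-6}$ to $0.309$; the optimal value is at most $1/2$. The proofs use a transportation inequality and a mutual information bound, in a way that resembles the slicing argument of Chatterjee and Lafferty (2019).

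## 1. Introduction

This paper asks whether least squares can be improved by a large factor at every point of its parameter space. When the space is convex the answer is no, by a theorem of Chatterjee (2014). Many spaces of interest are not convex, among them sets of sparse vectors, low rank matrices, unimodal sequences, and matrices that are monotone in an unknown order. We determine what becomes of the theorem without convexity. It is false as stated, but it holds for every closed set once the competitor's noise is increased by an arbitrarily small proportion.

To be precise, we observe
$$
y=\theta^*+\sigma z,\qquad z\sim N(0,I_n),
$$
where $\theta^*$ lies in a known nonempty closed set $K\subseteq\mathbb R^n$. Given a lower semicontinuous penalty $p:K\to[0,\infty)$, we consider any Borel choice of
$$
\hat\theta(y)\in\operatorname*{arg\,min}_{\theta\in K}\Big\{\tfrac12\|y-\theta\|^2+p(\theta)\Big\}. \tag{1.1}
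$$
For $p=0$ this is the least squares estimator (LSE), which is also the maximum likelihood estimator. Nonzero penalties give, for example, hard thresholding and rank penalization. The risk of an estimator $g$ at noise level $\sigma$ is
$$
R_\sigma(g,\theta)=\mathbb E\|g(\theta+\sigma z)-\theta\|^2 .
$$

The LSE need not be admissible (Stein, 1956), and it need not attain the minimax rate (Birgé and Massart, 1993). Nevertheless, Chatterjee (2014, Theorem 1.4) found a universal $c>0$ such that, for every closed convex $K$ with more than one point and every estimator $g$, the LSE satisfies
$$
\sup_{\theta\in K}\frac{R_\sigma(g,\theta)}{R_\sigma(\hat\theta,\theta)}\ge c. \tag{1.2}
$$
Chen, Guntuboyina and Zhang (2017) extended (1.2) to convex penalties. They also showed that the best constant $c^*$ obeys
$$
6\times10^{-6}\le c^*\le 1/2. \tag{1.3}
$$
Kur, Putterman and Rakhlin (2023) gave a short proof of (1.2) using a fixed point of $\theta\mapsto\mathbb E\hat\theta(\theta+\sigma z)$, and obtained a version for random designs. All three arguments rely on convexity. Recent studies of the risk of constrained least squares include Al-Ghattas (2026) and Shang (2026).

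Non-convex sets have mostly been treated one model at a time. Chatterjee and Lafferty (2019) analyzed unimodal regression by writing the parameter space as a finite union of convex *slices*. The fit on each slice is controlled by Gaussian concentration, and a union bound charges only the logarithm of the number of slices. Shah et al. (2017) bounded the risk of the LSE for stochastically transitive matrices. In tensor PCA, maximum likelihood attains the information-theoretic threshold (Jagannath, Lopatto and Miolane, 2020). In sparse tensor PCA it has the same all-or-nothing transition as the Bayes estimator (Niles-Weed and Zadik, 2020; Corinzia et al., 2021).

To our knowledge, it has remained open whether (1.2) holds for general closed sets. The next section gives the answer.

## 2. Results

We begin with a bound that makes no assumption on the geometry of the problem.

**Theorem 2.1.** *Let $K$ be closed, let $p\ge0$ be lower semicontinuous, and let $0<s<1$. For every estimator $g$,*
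$$
\inf_{\theta\in K}\Big\{R_\sigma(\hat\theta,\theta)-\frac{2}{1-s}\,R_{\sigma/s}(g,\theta)\Big\}\le0 .
$$

If $y$ is a sample mean, the noise level $\sigma/s$ corresponds to keeping a fraction $s^2$ of the sample. So a procedure that discards a fraction $\eta$ of the data cannot beat $\hat\theta$ uniformly by more than the factor $4/\eta$. This holds in every dimension, for every constraint and penalty.

The second theorem shows that the extra noise is necessary and that the constant has the right order.

**Theorem 2.2.** *Fix $0<s\le1$, and let $\sigma=1$ and $p=0$. For every large $M$ there are a union $K$ of $M$ disjoint balls, each lying in an affine subspace of some $\mathbb R^n$, and an estimator $g$, such that the following holds uniformly in $\theta\in K$ as $M\to\infty$.*

*(a) If $s<1$, then $R_1(\hat\theta,\theta)\to\infty$ and*
$$
R_1(\hat\theta,\theta)\ge\Big(\frac{2-s^2}{1-s^2}-o(1)\Big)R_{1/s}(g,\theta).
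$$

*(b) If $s=1$, then*
$$
R_1(\hat\theta,\theta)\ge(4-o(1))\log M,\qquad R_1(g,\theta)=O\big(\sqrt{\log M\,\log\log M}\big).
$$

*The same statements hold with the balls replaced by their boundary spheres.*

Part (b) disproves (1.2) for general compact sets. The ratio of the constants in Theorem 2.1 and part (a) is $2(1+s)/(2-s^2)$, which lies between 1 and 4.

For a finite union of convex sets we can keep the noise levels equal, at an additive cost.

**Theorem 2.3.** *Let $K$ be a union of $M$ closed convex sets and let $p=0$. For every estimator $g$,*
$$
\inf_{\theta\in K}\big\{R_\sigma(\hat\theta,\theta)-128\,R_\sigma(g,\theta)\big\}\le72\,\sigma^2\log M .
$$

By Theorem 2.2(b), the right side cannot be replaced by $o(\sigma^2\log M)$, whatever constant replaces 128.

There is no such cost when the estimator is a Lipschitz function of the data.

**Theorem 2.4.** *Suppose that the map $\hat\theta$ in (1.1) is $\Lambda$-Lipschitz, where $\Lambda>0$. For every estimator $g$,*
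$$
\inf_{\theta\in K}\Big\{R_\sigma(\hat\theta,\theta)-\big(\Lambda+\sqrt{\Lambda^2+4}\big)R_\sigma(g,\theta)\Big\}\le0 .
$$
*If $K$ and $p$ are convex and $\hat\theta$ is not constant, then (1.2) holds with $c=1/(1+\sqrt5)>0.309$.*

This narrows (1.3) to $0.309<c^*\le0.5$. The Lipschitz condition holds whenever $K$ and $p+\frac12(1-1/\Lambda)\|\cdot\|^2$ are convex. It therefore also covers the non-convex SCAD and MCP penalties with their usual parameters.

In symmetric models, Theorem 2.1 becomes a statement about minimax risk.

**Corollary 2.5.** *Let $K$ be an orbit of a compact group of orthogonal matrices, and let $p=0$. For $0<s<1$,*
$$
\sup_{\theta\in K}R_\sigma(\hat\theta,\theta)\le\frac2{1-s}\,\inf_g\sup_{\theta\in K}R_{\sigma/s}(g,\theta).
$$

Thus, along any sequence of orbits, if some estimator has maximal risk $o(\operatorname{diam}(K)^2)$ at noise level $\sigma$, then so does maximum likelihood at level $s\sigma$, for every fixed $s<1$. Maximum likelihood attains the threshold for almost exact recovery in all these models. With additive Gaussian noise, they include spiked tensors, group synchronization, and a planted copy of any fixed weighted graph.

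**Remark 2.1.** For compact $K$ each infimum above may be read as a minimum. Indeed, projecting $g$ onto the convex hull of $K$ does not increase its risk, and bounded estimators have continuous risk functions.

**Remark 2.2.** Some lower bound on the penalty is needed. A linear penalty on $\mathbb R^n$ gives $\hat\theta(y)=y-b$, which is worse than $y$ by an arbitrarily large factor.

Two obstacles prevent a direct use of slicing. An arbitrary closed set has no useful decomposition into finitely many convex pieces. Also, without convexity the optimal risk can change abruptly with $\sigma$, so we cannot afford to lose a constant factor in the union bound.

We use the conditional laws of $\hat\theta$ given a noisy copy of $\hat\theta$, which by analogy we call slices. Gaussian concentration is applied on each slice in its transportation form. A mutual information plays a role like that of the logarithm of the number of slices. When the estimator is repeatedly applied to noisy versions of its own output, these information terms telescope.

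Several ingredients have precedents. Mutual information as a substitute for a union bound appears in Russo and Zou (2016). Decomposing a measure through a noisy observation is the view of stochastic localization in El Alaoui and Montanari (2022). The iteration is a random counterpart of the fixed point of Kur, Putterman and Rakhlin (2023), and Eaton (1992) used a different Markov chain to study exact admissibility.

## 3. Soft Slicing Lemma

This section proves the inequality behind all the upper bounds. Rescaling $K$ and $p$, we take $\sigma=1$ from now on. Write $T=\hat\theta$ and $r(\theta)=R_1(T,\theta)$, and define
$$
\varphi(y)=\max_{\theta\in K}\Big\{\langle y,\theta\rangle-\tfrac12\|\theta\|^2-p(\theta)\Big\},
$$
$$
\Psi(y)=\tfrac12\|y\|^2-\varphi(y)=\tfrac12\|y-T(y)\|^2+p(T(y)).
$$
The function $\varphi$ is convex, and $T(y)$ is a subgradient at $y$:
$$
\varphi(y')\ge\varphi(y)+\langle T(y),y'-y\rangle. \tag{3.1}
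$$
Fix $\theta_0\in K$. Since $0\le\Psi(y)\le\frac12\|y-\theta_0\|^2+p(\theta_0)$, the function $\Psi$ grows at most quadratically and $T$ at most linearly. This makes the expectations below finite.

For $s>0$ and a square integrable random vector $X$ independent of $z$, put
$$
I_s(X)=I(X;\,sX+z),\qquad L_s(X)=\frac{I_s(X)}s-\mathbb E\Psi(X+z),
$$
where $I(\cdot\,;\cdot)$ is mutual information. Both quantities depend only on the law of $X$. Because Gaussian laws maximize entropy for a given second moment,
$$
0\le I_s(X)\le\frac n2\log\Big(1+\frac{s^2\,\mathbb E\|X-\theta_0\|^2}{n}\Big). \tag{3.2}
$$

We need the following form of Gaussian concentration.

**Theorem 3.1** (Talagrand, 1996). *For any probability measure $\nu$ on $\mathbb R^n$ and any $c\in\mathbb R^n$, there is a coupling of $\xi\sim\nu$ and $\zeta\sim N(c,I_n)$ with $\mathbb E\|\xi-\zeta\|^2\le2\,\mathrm{KL}(\nu\,\|\,N(c,I_n))$.*

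The lemma allows both a soft slice, indexed by a noisy copy of the estimator, and a hard slice, indexed by a label $J$. Taking $M=1$ removes the latter.

**Lemma 3.1.** *Let $x$ be a square integrable random element of $K$. Let $z,w$ be standard Gaussian vectors, with $x,z,w$ independent. Fix $s>0$ and a Borel map $J:K\to\{1,\dots,M\}$, and set*
$$
y=x+z,\quad a=T(y),\quad U=(sa+w,\ J(a)),\quad m=\mathbb E[a\mid U],\quad v=\mathbb E\|a-m\|^2 .
$$
*On an extension of the probability space there are random vectors $a',z'$ with the following properties.*

*(i) Given $U$, the vector $a'$ has the conditional law of $a$ and is independent of $(x,z,w,z')$. The vector $z'$ is standard Gaussian and independent of $(U,a')$.*

*(ii) Put $y'=a'+z'$, $D=s(x-m)+z-z'$ and $B=\mathbb E[\varphi(y')-\varphi(y)-\langle a,y'-y\rangle]$. Then $B\ge0$ and*
$$
B+\frac{1-s}2\,\mathbb Er(x)+\frac1{2s}\mathbb E\|D-s(a-m)\|^2\le v+L_s(a)-L_s(x)+\frac{\log M}s. \tag{3.3}
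$$

*Proof.* Let $y_s=sx+z$. We first bound the average divergence, on a slice, of $y_s$ from a Gaussian:
$$
\kappa=\mathbb E\,\mathrm{KL}\big(\mathrm{law}(y_s\mid U)\,\big\|\,N(sm,I_n)\big).
$$
With $h$ denoting differential entropy,
$$
\kappa=I(y_s;U)-h(y_s)+\tfrac n2\log(2\pi)+\tfrac12\mathbb E\|y_s-sm\|^2 .
$$
Here $h(y_s)=I_s(x)+\frac n2\log(2\pi e)$. Since $x$ and $z$ are independent,
$$
\mathbb E\|y_s-sm\|^2=s^2\mathbb E\|x-m\|^2+n-2s\,\mathbb E\langle m,z\rangle .
$$
The variables $y_s\to a\to U$ form a Markov chain, so
$$
I(y_s;U)\le I(a;U)\le I_s(a)+\log M.
$$
This is the step that replaces the union bound over slices. Altogether,
$$
\kappa\le\frac{s^2}2\mathbb E\|x-m\|^2-s\,\mathbb E\langle m,z\rangle+I_s(a)-I_s(x)+\log M. \tag{3.4}
$$

Next apply Theorem 3.1 conditionally on $U$. Optimal couplings can be chosen measurably in $U$ (Villani, 2009, Corollary 5.22). Drawing $z'$ from the resulting conditional law given $(y_s,U)$, we obtain a standard Gaussian $z'$, independent of $U$, for which $D=y_s-sm-z'$ satisfies $\mathbb E\|D\|^2\le2\kappa$. Then draw $a'$ from the law of $a$ given $U$, conditionally independently of everything else. This proves (i). From (3.4) we get
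$$
\mathbb E\langle m,z\rangle\le\frac s2\mathbb E\|x-m\|^2-\frac{\mathbb E\|D\|^2}{2s}+\frac{I_s(a)-I_s(x)+\log M}s. \tag{3.5}
$$

It remains to compute $B$, which is nonnegative by (3.1). Write $A=a-m$ and $R=\mathbb Er(x)=\mathbb E\|a-x\|^2$. By (i),
$$
\mathbb E\varphi(y')-\mathbb E\varphi(y)=\tfrac12\big(\mathbb E\|a\|^2-\mathbb E\|x\|^2\big)-\mathbb E\Psi(y')+\mathbb E\Psi(y)
$$
and
$$
\mathbb E\langle a,y'-y\rangle=\mathbb E\langle a,m-x\rangle-\mathbb E\langle a,z-z'\rangle .
$$
Since $\mathbb E\langle a,A\rangle=v$,
$$
\tfrac12\big(\mathbb E\|a\|^2-\mathbb E\|x\|^2\big)-\mathbb E\langle a,m-x\rangle=v-\tfrac12R .
$$
Since $\mathbb E\langle m,z'\rangle=0$ and $z-z'=D+s(m-x)$,
$$
\mathbb E\langle a,z-z'\rangle=\mathbb E\langle m,z\rangle+\mathbb E\langle A,D\rangle+s\,\mathbb E\langle A,m-x\rangle .
$$
The vector $y'$ is distributed as $a$ plus independent standard Gaussian noise. Combining the last four displays with (3.5) therefore gives
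$$
\begin{aligned}
B\le{}&v-\frac R2+L_s(a)-L_s(x)+\frac{\log M}s\\
&+s\Big(\mathbb E\langle A,m-x\rangle+\tfrac12\mathbb E\|m-x\|^2\Big)+\mathbb E\langle A,D\rangle-\frac{\mathbb E\|D\|^2}{2s}.
\end{aligned}
$$
The expression in large parentheses equals $(R-v)/2$, because $a-x=A+(m-x)$. Finally,
$$
\mathbb E\langle A,D\rangle-\frac{\mathbb E\|D\|^2}{2s}-\frac{sv}2=-\frac{\mathbb E\|D-sA\|^2}{2s}.
$$
Rearranging gives (3.3). ∎

The competitor enters only through $v$. The first component of $U$, divided by $s$, is an observation of $a$ at noise level $1/s$. Conditional expectation minimizes mean squared error, so every estimator $g$ satisfies
$$
v\le\mathbb ER_{1/s}(g,a). \tag{3.6}
$$

## 4. Admissibility Bound for General Sets

We now prove Theorem 2.1. If $a$ had the same law as $x$, the potential terms in (3.3) would cancel and the theorem would follow from (3.6). Such a law need not exist when $K$ is unbounded, so we average along a Markov chain.

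Start at $\theta_0\in K$ and define
$$
\theta_{k+1}=T(\theta_k+z_k),\qquad k\ge0,
$$
with independent standard Gaussian vectors $z_k$. Put
$$
r_k=\mathbb Er(\theta_k),\qquad\Delta_{s,k}=L_s(\theta_{k+1})-L_s(\theta_k).
$$
In this section and the next, constants in $O(\cdot)$ may depend on everything except $N$.

**Lemma 4.1.** *For each $s>0$, we have $I_s(\theta_N)=O(\log N)$ and $\sum_{k<N}\Delta_{s,k}\le O(\log N)$.*

*Proof.* Let $f=\sqrt{2\Psi}$. This function is 1-Lipschitz, being the infimum of the 1-Lipschitz functions $y\mapsto(\|y-\theta\|^2+2p(\theta))^{1/2}$. Moreover,
$$
\|T(y)-y\|\le f(y),\qquad f(T(y))^2\le2p(T(y))\le f(y)^2 .
$$
It follows that $f(\theta_{k+1})\le f(\theta_k)+\|z_k\|$, and hence
$$
\|\theta_{k+1}-\theta_k\|\le\|z_k\|+f(\theta_k+z_k)\le f(\theta_0)+2\sum_{j\le k}\|z_j\| .
$$
Thus $\mathbb E\|\theta_N-\theta_0\|^2=O(N^4)$, and (3.2) gives the first claim. For the second, the sum telescopes and $L_s(\theta_N)\le I_s(\theta_N)/s$. ∎

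*Proof of Theorem 2.1.* If the theorem fails, there is $\varepsilon>0$ such that
$$
R_{1/s}(g,\theta)\le\frac{1-s}2\big(r(\theta)-\varepsilon\big)\qquad\text{for all }\theta\in K .
$$
Apply Lemma 3.1 with $x=\theta_k$ and $M=1$, so that $a$ has the law of $\theta_{k+1}$. Dropping nonnegative terms and using (3.6),
$$
\frac{1-s}2\,r_k\le\frac{1-s}2\,(r_{k+1}-\varepsilon)+\Delta_{s,k}.
$$
Summing over $k<N$ yields
$$
\frac{1-s}2\,N\varepsilon\le\frac{1-s}2\,r_N+L_s(\theta_N)-L_s(\theta_0). \tag{4.1}
$$

To bound $r_N$, let $y=\theta_N+z$ and write $T(y)-\theta_N=(T(y)-y)+z$. The inequality $\|\alpha+\beta\|^2\le\|\alpha\|^2/(1-s)+\|\beta\|^2/s$ gives
$$
r_N\le\frac{2\,\mathbb E\Psi(y)}{1-s}+\frac ns .
$$
The terms in $\mathbb E\Psi(y)$ cancel in (4.1), so its right side is at most
$$
\frac{I_s(\theta_N)}s+\frac n{2s}-L_s(\theta_0)=O(\log N).
$$
This is a contradiction for large $N$. ∎

*Proof of Corollary 2.5.* The convex function $\varphi$ is differentiable almost everywhere, so by (3.1) the nearest point of $K$ is almost everywhere unique. The LSE therefore commutes almost everywhere with each element of the group. Its risk is then constant on $K$, and the claim follows from Theorem 2.1. ∎

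## 5. Admissibility Bounds at Equal Noise Levels

At $s=1$ the risk term in (3.3) vanishes, and we use the term $B$ instead. We need a standard inequality (Nesterov, 2004, Theorem 2.1.5).

**Theorem 5.1** (Co-coercivity). *If $F:\mathbb R^n\to\mathbb R$ is convex with $\Lambda$-Lipschitz gradient, then*
$$
F(y')-F(y)-\langle\nabla F(y),y'-y\rangle\ge\frac{\|\nabla F(y')-\nabla F(y)\|^2}{2\Lambda}.
$$
*Consequently $\langle\nabla F(y')-\nabla F(y),y'-y\rangle\ge\|\nabla F(y')-\nabla F(y)\|^2/\Lambda$.*

*Proof of Theorem 2.4.* Since $T$ is continuous, (3.1) shows that $\nabla\varphi=T$. Apply Lemma 3.1 with $x=\theta_k$, $s=1$ and $M=1$. Put
$$
b=T(y')-a,\qquad u=a-m-D .
$$
Theorem 5.1 and (3.3) give
$$
\frac{\mathbb E\|b\|^2}\Lambda+\mathbb E\|u\|^2\le2v+2\Delta_{1,k}. \tag{5.1}
$$
From the definitions, $a-a'=u-(y'-y)$. Also $\mathbb E\|a-a'\|^2=2v$ by property (i). Using the second part of Theorem 5.1,
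$$
\begin{aligned}
r_{k+1}=\mathbb E\|T(y')-a'\|^2
&=2v+\mathbb E\|b\|^2+2\,\mathbb E\langle b,u\rangle-2\,\mathbb E\langle b,y'-y\rangle\\
&\le2v+\Big(1-\frac2\Lambda\Big)\mathbb E\|b\|^2+2\,\mathbb E\langle b,u\rangle .
\end{aligned}
$$
Let $\gamma=\frac12\big(\Lambda-2+\sqrt{\Lambda^2+4}\big)>0$. It satisfies $1-2/\Lambda+1/\gamma=\gamma/\Lambda$. From $2\langle b,u\rangle\le\|b\|^2/\gamma+\gamma\|u\|^2$ and (5.1), we obtain
$$
r_{k+1}\le(2+2\gamma)\,v+2\gamma\Delta_{1,k},\qquad 2+2\gamma=\Lambda+\sqrt{\Lambda^2+4}.
$$
Suppose the infimum in the theorem exceeds some $\varepsilon>0$. Then (3.6) gives $(2+2\gamma)v\le r_{k+1}-\varepsilon$. Hence $\Delta_{1,k}\ge\varepsilon/(2\gamma)$ for every $k$, which contradicts Lemma 4.1.

If $K$ and $p$ are convex, then $T$ is a proximal map and we may take $\Lambda=1$. Lemma A.1 shows that $\inf_Kr>0$ unless $T$ is constant. Dividing the bound just proved by $r(\theta)$ gives (1.2) with $c=1/(1+\sqrt5)$. ∎

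For a union of convex sets we use the slicing lemma twice. The first application bounds the risk of least squares on the correct convex slice. The second transfers this bound to the whole union.

*Proof of Theorem 2.3.* Write $K=\bigcup_{j\le M}K_j$ with each $K_j$ nonempty, closed and convex. Let $\Pi_j$ be the projection onto $K_j$, and let $\varphi_j$ be the function $\varphi$ associated with $K_j$. Then $\varphi_j\le\varphi$, and $\nabla\varphi_j=\Pi_j$ is 1-Lipschitz. Let $J(\theta)$ be the least $j$ with $\theta\in K_j$. Put $H=\log M$ and $g_{k+1}=\mathbb ER_1(g,\theta_{k+1})$.

Apply Lemma 3.1 with $x=\theta_k$ and $s=1$, and write $J=J(a)$. The point $a$ is a nearest point to $y$ in $K$ and belongs to $K_J$. Therefore $a=\Pi_J(y)$ and $\varphi(y)=\varphi_J(y)$. By Theorem 5.1,
$$
B\ge\mathbb E\big[\varphi_J(y')-\varphi_J(y)-\langle a,y'-y\rangle\big]\ge\tfrac12\mathbb E\|\Pi_J(y')-a\|^2 .
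$$
Together with (3.3), (3.6) and $\mathbb E\|a-a'\|^2=2v$, this gives
$$
\mathbb E\|\Pi_J(y')-a'\|^2\le4B+4v\le8g_{k+1}+4\Delta_{1,k}+4H. \tag{5.2}
$$
Since $J$ is part of $U$, we have $J(a')=J$ almost surely. The left side of (5.2) is thus equal to $\mathbb E\|\Pi_{J(a)}(a+w)-a\|^2$.

Now apply Lemma 3.1 with $x=\theta_k$ and $s=1/2$, and denote the corresponding $v$ by $\tilde v$. In this case $\Pi_{J(a)}(a+2w)$ is a function of $U$. By Lemma A.2 and (5.2),
$$
\tilde v\le\mathbb E\|\Pi_{J(a)}(a+2w)-a\|^2\le32g_{k+1}+16\Delta_{1,k}+16H .
$$
Inequality (3.3) gives $r_k/4\le\tilde v+\Delta_{1/2,k}+2H$, so
$$
r_k\le128g_{k+1}+72H+64\Delta_{1,k}+4\Delta_{1/2,k}.
$$
If the theorem fails, then $128g_{k+1}+72H\le r_{k+1}-\varepsilon$ for some $\varepsilon>0$ and all $k$. Summing and using Lemma 4.1, we get $N\varepsilon\le r_N+O(\log N)$. But $\|T(\theta+z)-\theta\|\le2\|z\|$ for $\theta\in K$, so $r_N\le4n$. This is a contradiction for large $N$. ∎

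## 6. Failure of Admissibility

In the example that proves Theorem 2.2, each slice is a ball of very high dimension. The data say almost nothing about the position of $\theta^*$ within its ball. The LSE fits that position anyway, and the fit adds independent noise to the score of every slice. This noise is enough to make it choose the wrong slice.

*Proof of Theorem 2.2.* For large $M$, set
$$
\ell=\sqrt{2\log M},\qquad\delta=\sqrt{8\log\ell},\qquad t=\frac{\ell+\delta}s,\qquad\rho^2=2t^2\Big(\frac{t^2}{(\ell-\delta)^2}-1\Big).
$$
Then $\tau=(t^2+\rho^2/2)^{1/2}$ satisfies $t^2/\tau=\ell-\delta$.

Let $n=M(d+1)$, with $d$ chosen below. Decompose $\mathbb R^n$ orthogonally into the lines spanned by unit vectors $e_1,\dots,e_M$ and $d$-dimensional subspaces $E_1,\dots,E_M$. Define
$$
K=\bigcup_{j=1}^MK_j,\qquad K_j=\{te_j+u:\ u\in E_j,\ \|u\|\le\rho\}.
$$
By symmetry we may assume $\theta=te_1+u$ with $u\in E_1$. Write $y_j=\langle y,e_j\rangle$, and let $w_j$ be the projection of $y$ onto $E_j$. Below, $G_1,\dots,G_M$ are independent standard normal variables.

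Let $g(y)=te_j$, where $j$ maximizes $y_j$. At noise level $1/s$, the probability that $j\ne1$ is
$$
\mathbb P\Big(\max_{j\ge2}G_j>G_1+\ell+\delta\Big)\le Me^{-(\ell+\delta/2)^2/2}+e^{-\delta^2/8}\le\frac2\ell .
$$
Consequently
$$
R_{1/s}(g,\theta)\le\|u\|^2+4t^2/\ell. \tag{6.1}
$$

We turn to the LSE at noise level 1. On the event $\min_j\|w_j\|>\rho$, the nearest point of $K_j$ is $te_j+\rho w_j/\|w_j\|$. The LSE then selects the slice that maximizes
$$
S_j=ty_j+\rho\big(\|w_j\|-\sqrt d\big).
$$
Keep $M$ fixed and let $d\to\infty$. For a standard Gaussian $\zeta\in\mathbb R^d$, the variable $\|\zeta\|-\sqrt d$ converges in law to $N(0,1/2)$. Moreover,
$$
\big|\|u+\zeta\|-\|\zeta\|\big|\le\frac{2|\langle u,\zeta\rangle|+\rho^2}{\|\zeta\|}\to0
$$
in probability, uniformly over $\|u\|\le\rho$. So the event above has probability tending to one, and $(S_j)_{j\le M}$ converges in law to $(t^2\mathbf 1\{j=1\}+\tau G_j)_{j\le M}$. The probability of selecting the correct slice therefore converges, uniformly in $u$, to
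$$
q_M=\mathbb P\Big(G_1+\ell-\delta\ge\max_{j\ge2}G_j\Big).
$$
As $M\to\infty$ we have $\max_{j\ge2}G_j-\ell\to0$ in probability and $\delta\to\infty$. Hence $q_M\to0$.

Choose $d=d(M)$ so large that, with probability at least $1-q_M-1/M$, all the $\|w_j\|$ exceed $\rho$ and a wrong slice is selected. On that event the squared error is $2t^2+\rho^2+\|u\|^2$. Thus
$$
R_1(\hat\theta,\theta)\ge(1-o(1))\big(2t^2+\rho^2+\|u\|^2\big). \tag{6.2}
$$

If $s<1$, then $\rho^2/t^2\to2(1-s^2)/s^2$. The ratio of the bounds (6.2) and (6.1) is smallest at $\|u\|=\rho$. There it tends to $2+s^2/(1-s^2)$, which proves (a).

If $s=1$, then $t^2\sim2\log M$ and $\rho^2\sim8\ell\delta$. Now (6.1) and (6.2) give (b).

For spheres, the formula for the nearest point is the same and $\|u\|=\rho$, so the argument is unchanged. ∎

The union of spheres is a single orbit of a compact orthogonal group. The increase in noise is therefore necessary in Corollary 2.5 as well.

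## 7. Discussion

Convexity cannot be removed from Chatterjee's admissibility theorem, but it can be exchanged for a small margin in the noise level. The admissibility factor is then of the order of the reciprocal of the margin. For a union of $M$ convex sets, the margin can in turn be exchanged for an additive term of order $\sigma^2\log M$. Theorem 2.2 shows that both orders are attained.

We have not determined the exact constants. In the convex case $c^*$ lies in $[1/(1+\sqrt5),1/2]$, and we do not know whether it equals $1/2$. For general sets the best constant lies between $(2-s^2)/(1-s^2)$ and $2/(1-s)$.

Gaussian noise is used both in the entropy calculation and in Talagrand's inequality. It would be interesting to know whether maximum likelihood has a similar property in other exponential families, or in regression with random design.

## References

Al-Ghattas, O. (2026). Risk reversal for least squares estimators under nested convex constraints. arXiv:2601.16041.

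Birgé, L. and Massart, P. (1993). Rates of convergence for minimum contrast estimators. *Probab. Theory Related Fields* 97, 113–150.

Calamai, P. H. and Moré, J. J. (1987). Projected gradient methods for linearly constrained problems. *Math. Programming* 39, 93–116.

Chatterjee, Sourav (2014). A new perspective on least squares under convex constraint. *Ann. Statist.* 42, 2340–2381.

Chatterjee, Sabyasachi and Lafferty, J. (2019). Adaptive risk bounds in unimodal regression. *Bernoulli* 25, 1–25. Preprint, 2015.

Chen, X., Guntuboyina, A. and Zhang, Y. (2017). A note on the approximate admissibility of regularized estimators in the Gaussian sequence model. *Electron. J. Stat.* 11.

Corinzia, L., Penna, P., Szpankowski, W. and Buhmann, J. M. (2021). On maximum-likelihood estimation in the all-or-nothing regime. *IEEE Int. Symp. Inform. Theory*.

Eaton, M. L. (1992). A statistical diptych: admissible inferences—recurrence of symmetric Markov chains. *Ann. Statist.* 20, 1147–1179.

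El Alaoui, A. and Montanari, A. (2022). An information-theoretic view of stochastic localization. *IEEE Trans. Inform. Theory* 68.

Jagannath, A., Lopatto, P. and Miolane, L. (2020). Statistical thresholds for tensor PCA. *Ann. Appl. Probab.* 30, 1910–1933.

Kur, G., Putterman, E. and Rakhlin, A. (2023). On the variance, admissibility, and stability of empirical risk minimization. *NeurIPS* 36.

Nesterov, Y. (2004). *Introductory Lectures on Convex Optimization*. Kluwer.

Niles-Weed, J. and Zadik, I. (2020). The all-or-nothing phenomenon in sparse tensor PCA. *NeurIPS* 33.

Russo, D. and Zou, J. (2016). Controlling bias in adaptive data analysis using information theory. *AISTATS*.

Shah, N. B., Balakrishnan, S., Guntuboyina, A. and Wainwright, M. J. (2017). Stochastically transitive models for pairwise comparisons: statistical and computational issues. *IEEE Trans. Inform. Theory* 63, 934–959.

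Shang, Z. (2026). On the instance-specific sharp rates for constrained least squares estimators in the sequence model. arXiv:2611.11959.

Stein, C. (1956). Inadmissibility of the usual estimator for the mean of a multivariate normal distribution. *Proc. Third Berkeley Symp.* 1, 197–206.

Talagrand, M. (1996). Transportation cost for Gaussian and other product measures. *Geom. Funct. Anal.* 6, 587–600.

Villani, C. (2009). *Optimal Transport: Old and New*. Springer.

## Appendix

**Lemma A.1.** *If $K$ and $p$ are convex and $T$ is not constant, then $\inf_{\theta\in K}r(\theta)>0$.*

*Proof.* Fix two points with $T(y_1)\ne T(y_2)$, and let $\eta=\|T(y_1)-T(y_2)\|/2$. Given $\theta$, choose $i$ such that $\lambda=\|T(y_i)-\theta\|\ge\eta$. Put
$$
u=\frac{T(y_i)-\theta}\lambda,\qquad b=y_i-T(y_i),\qquad e=T(\theta+z)-\theta .
$$
Theorem 5.1 with $\Lambda=1$, applied at $\theta+z$ and $y_i$, gives $\langle z-e-b,\ e-\lambda u\rangle\ge0$. By the Cauchy–Schwarz inequality,
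$$
\lambda\big(\langle z,u\rangle-\|b\|\big)\le\big(\|z\|+\|b\|+\lambda\big)\|e\| .
$$
Since $\lambda\ge\eta$,
$$
\|e\|\ge\frac{\eta\,(\langle z,u\rangle-\|b\|)_+}{\|z\|+\|b\|+\eta}.
$$
The second moment of the right side is positive and does not depend on the unit vector $u$. The vector $b$ takes at most two values, so the bound is uniform in $\theta$. ∎

The last lemma is a case of a monotonicity property in Calamai and Moré (1987).

**Lemma A.2.** *Let $\Pi$ be the projection onto a closed convex set containing $\theta$. For every $w\in\mathbb R^n$,*
$$
\|\Pi(\theta+2w)-\theta\|\le2\,\|\Pi(\theta+w)-\theta\| .
$$

*Proof.* Let $\alpha=\Pi(\theta+w)-\theta$ and $\beta=\Pi(\theta+2w)-\theta$. The optimality conditions for the two projections give
$$
\langle w-\alpha,\beta-\alpha\rangle\le0,\qquad\langle2w-\beta,\alpha-\beta\rangle\le0 .
$$
Adding twice the first inequality to the second yields $\langle\beta-2\alpha,\beta-\alpha\rangle\le0$. By the Cauchy–Schwarz inequality,
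$$
(\|\beta\|-2\|\alpha\|)(\|\beta\|-\|\alpha\|)\le0,
$$
so $\|\beta\|\le2\|\alpha\|$. ∎
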